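# Exact algebraic wave functions of rapidly rotating spinful fermions: Full four-atom spectra at all angular momenta, Wigner-molecular completeness, and the limits of solutions by radicals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact polynomial wave functions for the lowest-Landau-level (LLL) spectra of two and three contact-interacting spin-1/2 fermions were recently obtained at small angular momentum $L$ and interpreted as rotating and vibrating Wigner molecules. We treat four atoms at every $L$ and every total spin. All interacting eigenstates follow from explicit binomial matrices of order about $L/2$, which yield the number and ordering of the levels, an infinite closed-form family, and the exact gap. For any number $N$ of atoms, we prove that the rotations and vibrations of a single ring form a complete basis. We also determine how far closed forms can reach. The whole spectrum has integer-polynomial wave functions if and only if $N\le3$. For $N=4$, the levels are expressible by radicals through $L=9$, and this fails at $L=10$. Solvability by radicals also fails for every sufficiently large $N$.

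## I. INTRODUCTION

### A. Brief historical remarks

Few-atom quantum Hall states have been prepared with bosons in an optical lattice [1] and with two $^6$Li atoms in a rotating tweezer [2]. These experiments call for exact wave functions of slightly larger systems.

For zero-interaction-energy (0IE) states of spinful fermions, closed forms are available at any $N$ [3,4]. Less is known about states with nonzero energy, which we call interacting. For scalar bosons, Mashkevich, Matveenko, and Ouvry [5] solved the three-body problem and found several families of levels for $N\ge4$, including a four-body family at odd $L$. They observed that most other levels appear to be irrational and judged a general analytic solution to be out of reach. Yannouleas and Landman introduced rotating Wigner molecule (RWM) functions multiplied by vibrational polynomials, and checked their completeness numerically for small systems [6].

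### B. Motivation of the present paper

In Ref. [7], reviewed in Ref. [8], the latter authors converted numerical configuration-interaction results into integer polynomials for $N=2$ and for $N=3$ with $L\le4$. They identified every state as a ro-vibrating Wigner molecule (RVWM) and anticipated an extension to about ten atoms. We obtain three results that go beyond this work.

1. The RVWM description is complete for every $N$, $L$, and total spin $S$.
2. The four-atom problem reduces to the explicit matrix in Eq. (9) for all $L$, and the structure of its entire spectrum can be determined.
3. Integer-polynomial solutions fail to cover the spectrum for every $N\ge4$. Solutions by radicals fail for $N=4$ and for all sufficiently large $N$.

The third result shows that the second cannot be replaced by a formula in radicals. Unsolvability by radicals has also been studied for finite Heisenberg chains [9]. All derivations below are analytic.

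### C. Plan of the paper

Section II states the Hamiltonian, and Sec. III proves completeness. Sections IV and V treat three and four atoms. Section VI establishes the limits on closed forms, and Sec. VII concludes. Two algebraic steps are given in Appendices A and B.

## II. THE MANY-BODY HAMILTONIAN IN THE LLL

We omit the Gaussian factor. States are then polynomials in $z_1,\dots,z_N$ of degree $L$, with one-particle inner product $\langle z^a,z^b\rangle=a!\,\delta_{ab}$. In units of $g/(2\pi\Lambda^2)$, where $g$ is the coupling and $\Lambda$ the oscillator length, the contact interaction is [5]

$$H=\sum_{i<j}P_{ij}. \tag{1}$$

The orthogonal projector $P_{ij}$ replaces both $z_i$ and $z_j$ by $(z_i+z_j)/2$. Our energies must be halved for comparison with Ref. [7].

With $N_\uparrow$ up and $N_\downarrow$ down spins, a state is fixed by one spatial component $\psi$, antisymmetric within each group. Only opposite-spin pairs contribute to $H$, and

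$$P_{12}\,z_1^az_2^b=\sum_{a'+b'=a+b}V(a',b')\,z_1^{a'}z_2^{b'},\qquad V(a,b)=2^{-a-b}\binom{a+b}{a}. \tag{2}$$

The smallest angular momentum is $L_{\min}=\binom{N_\uparrow}{2}+\binom{N_\downarrow}{2}$.

We write $z_{\rm cm}=\sum_i z_i/N$, $\zeta_i=z_i-z_{\rm cm}$, and $Q_k=\sum_i\zeta_i^k$. Multiplication by $z_{\rm cm}$ commutes with $H$, so it suffices to find the translationally invariant (TI) eigenstates.

The matrix of $H$ on monomials is rational. An energy therefore lies in any field containing the coefficients of its eigenfunction. In particular, an irrational energy excludes an integer polynomial, and an energy not expressible by radicals excludes coefficients expressible by radicals.

## III. COMPLETENESS OF THE RVWM WAVE FUNCTIONS FOR ANY $N$

Let $Z_j=e^{2\pi ij/N}$, with $N\ge2$, and let $\chi$ be any spin function with quantum numbers $(S,S_z)$. A displaced LLL Gaussian at $Z$ is proportional to $e^{Z^*z}$. Projecting the pinned ring onto angular momentum $L$ thus gives the RWM

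$$\Phi_L[\chi]=\mathcal A\Big[\Big(\sum_jZ_j^*z_j\Big)^L\chi\Big], \tag{3}$$

where $\mathcal A$ antisymmetrizes.

*There is a finite set of RWMs $\Phi_a=\Phi_{L_a}[\chi_a]$, with $L_a\le N(N-1)/2$, such that every state of spin $(S,S_z)$ has a unique expansion*

$$\Phi=\sum_a p_a(z_{\rm cm},Q_2,\dots,Q_N)\,\Phi_a \tag{4}$$

*with polynomial coefficients $p_a$.*

The proof applies the orbit-harmonics argument of invariant theory [10].

(I) *First step.* Let $I$ be the ideal generated by the elementary symmetric polynomials $e_1,\dots,e_N$. It has codimension $N!$ and contains every homogeneous polynomial of degree above $N(N-1)/2$.

Consider the polynomials that vanish at all $N!$ permutations of $Z=(Z_1,\dots,Z_N)$. Their top-degree parts span an ideal of codimension $N!$. This ideal contains $I$, because $e_k(z)-e_k(Z)$ vanishes at those points. It therefore equals $I$.

For $h$ homogeneous of degree $L$, one has $\langle(\sum_j Z_j^*z_j)^L,h\rangle=L!\,h(Z)$. If $h$ is orthogonal to all permutations of this power, it vanishes at all permutations of $Z$, and so $h\in I$. If it is also orthogonal to $I$, it is zero.

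Hence the permuted powers span degree $L$ modulo $I$. By induction on the degree, they generate all polynomials with symmetric coefficients.

(II) *Second step.* Multiply by spin functions and apply $\mathcal A$. Symmetric coefficients commute with $\mathcal A$, and a permutation of the sites can be moved onto $\chi$. This gives an expansion (4), since $z_{\rm cm},Q_2,\dots,Q_N$ generate the symmetric polynomials.

The polynomial ring is a free module over the symmetric polynomials. The states of spin $(S,S_z)$ form a graded direct summand of its tensor product with spin space, so they also form a free module. A minimal generating subset of the RWMs is then a basis, which proves uniqueness.

The same proof works with a symmetrizer in place of $\mathcal A$. A state has zero energy exactly when it vanishes at all coincidences $z_i=z_j$. The 0IE states are therefore precisely the products of $\prod_{i<j}(z_i-z_j)$ with the symmetrized version of Eq. (4). Only the interacting states remain to be found.

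Since Eq. (4) holds for every LLL state, the existence of an RVWM expansion does not by itself distinguish a molecule from a liquid. That information lies in the coefficients.

## IV. ALGEBRAIC WAVE FUNCTIONS FOR $N=3$ AND ALL $L$

The bosonic argument of Ref. [5] carries over directly, and we record it for comparison with $N=4$.

Let atoms 1 and 2 have spin up. For any TI polynomial $\psi$ of degree $L$, $P_{23}\psi$ is a multiple of $\zeta_1^L$. By antisymmetry, $H\psi$ is a multiple of $\zeta_1^L-\zeta_2^L$. Also $P_{23}\zeta_2^L=(-\zeta_1/2)^L$. Thus each $L\ge1$ has exactly one interacting TI level:

$$\psi_L=\zeta_1^L-\zeta_2^L,\qquad E_L=1-(-\tfrac12)^L. \tag{5}$$

The identity $\zeta_i^3=\frac12Q_2\zeta_i+\frac13Q_3$ gives $\psi_{L+3}=\frac12Q_2\psi_{L+1}+\frac13Q_3\psi_L$. This expresses every level through $\psi_1$ and $\psi_2$, the two lowest RWMs of Ref. [7]. The cases $L\le4$ reproduce the interacting TI polynomials found there.

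## V. DERIVATION AND ANATOMY OF THE WAVE FUNCTIONS FOR $N=4$ AND ALL $L$

### A. Reduction to a binomial matrix

All spin multiplets occur at $S_z=0$, and $S=2$ states have zero energy. Let atoms 1 and 2 have spin up and atoms 3 and 4 spin down. For an ordered pair $(k,l)$ with complement $\{i,j\}$, define

$$F_{kl}=f(z_k-z_l,\;z_k+z_l-z_i-z_j),$$

where $f(x,y)=\sum_j c_jx^jy^{L-j}$. We use the Faddeev-type sum

$$\psi[f]=F_{13}-F_{14}-F_{23}+F_{24}. \tag{6}$$

Every interacting TI eigenstate has this form. Indeed, $P_{24}\psi$ depends only on $x=z_1-z_3$ and $y=z_1+z_3-z_2-z_4$. Antisymmetry then gives $H\psi=\psi[f]$ with $f=P_{24}\psi$.

Let $\sigma f(x,y)=f(-x,y)$, and take $\sigma f=\epsilon f$ with $\epsilon=\pm1$. The function (6) is the spatial component of $\mathcal A[F_{13}\,|{\uparrow\uparrow\downarrow\downarrow}\rangle]$. Since $F_{13}$ is symmetric in atoms 2 and 4, only their spin singlet survives. The pair $(1,3)$ is a singlet for $\epsilon=1$ and a triplet for $\epsilon=-1$. The two parities therefore give $S=0$ and $S=1$, respectively.

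Define $Kf(x,y)=f(\frac{x+y}2,x)$ and $Df(x,y)=f(0,-y)$. Direct substitution gives

$$P_{24}F_{13}=f,\quad P_{24}F_{14}=Kf,\quad P_{24}F_{23}=\epsilon\sigma Kf,\quad P_{24}F_{24}=Df.$$

With $T=(1+\epsilon\sigma)K-D$, it follows that

$$H\psi[f]=\psi[(1-T)f],\qquad \|\psi[f]\|^2=4\langle f,(1-T)f\rangle. \tag{7}$$

The linear forms $x$ and $y$ are orthogonal, with squared norms 2 and 4. In this inner product $K$ is self-adjoint, and so is $T$ on each parity sector. Equation (7) shows that $T\le1$, and that $\psi[f]=0$ exactly when $Tf=f$.

Expanding $Tx^jy^{L-j}$ gives the following result.

*The interacting TI eigenstates correspond one-to-one to the eigenvectors*

$$\sum_{j\in J}c_jT_{jk}=\lambda c_k,\qquad \lambda\ne1,\qquad E=1-\lambda, \tag{8}$$

*of the matrix*

$$T_{jk}=2^{1-j}\binom{j}{L-k}-(-1)^L\delta_{j0}\delta_{k0}. \tag{9}$$

*For $S=1$, $J$ consists of the odd integers in $[0,L]$. For $S=0$, it consists of the even ones, with $0$ omitted when $L$ is odd.*

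The omitted index decouples and has $\lambda=1$. Every row of Eq. (9) sums to one, so $\lambda=1$ also occurs on $J$.

Matrix (9) is essentially a fixed-parity submatrix of the anti-triangular binomial matrices studied in Refs. [11,12]. Their simple eigenvalue formula does not survive this restriction.

### B. Number and ordering of the levels

Let $T^0$ denote the first term of Eq. (9). It equals $T$ except for singlets with even $L$.

*The eigenvalues of $T^0$ satisfy*

$$\lambda_0>-\lambda_1>\lambda_2>-\lambda_3>\dots>0,\qquad |\lambda_r^2-4^{-r}|\le3\rho^L, \tag{10}$$

*where $\rho=(1+\sqrt{17})/8$. The coefficients $c_j$ of the $r$th eigenvector change sign exactly $r$ times.*

(I) *First step.* Write $T^0=BR$, where $R$ reverses the order of the indices. Then $B$ is lower triangular, with positive entries on and below the diagonal. It is a row-scaled submatrix of Pascal's triangle, so all its minors are nonnegative [13]. Consequently $(T^0)^2=B(RBR)$ is nonsingular, with nonnegative minors and strictly positive entries.

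The Gantmacher–Krein theorem [14] states that such a matrix has simple positive eigenvalues. Its $r$th eigenvector, counted from $r=0$ in decreasing order, has exactly $r$ sign changes and nonzero first and last entries. This applies to left and right eigenvectors alike.

Every $k\times k$ minor of $T^0$ is zero or has sign $(-1)^{k(k-1)/2}$. By the Perron–Frobenius theorem, the dominant eigenvalue $\lambda_0\cdots\lambda_{k-1}$ of the matrix of these minors has the same sign. Hence $\lambda_r$ has sign $(-1)^r$.

(II) *Second step.* On linear forms, $K$ has eigenvalues $1$ and $-1/2$, and the self-adjoint operator $K\sigma K$ has eigenvalues $(-1\pm\sqrt{17})/8$. In degree $L$, therefore, $K^2$ has eigenvalues $4^{-r}$ and $\|K\sigma K\|=\rho^L$.

With $\Pi=(1+\epsilon\sigma)/2$, we have $T^0=2\Pi K\Pi$ and

$$(T^0)^2=2\Pi K^2\Pi+2\epsilon\,\Pi K\sigma K\Pi .$$

The first term has the same spectrum as $2K\Pi K=K^2+\epsilon K\sigma K$. Two applications of Weyl's eigenvalue inequality give the bound in Eq. (10).

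(III) *Consequences.* When $T=T^0$, the matrix is stochastic and $\lambda_0=1$. The energies $E_r=1-\lambda_r$, $r\ge1$, then obey

$$E_2<E_4<\dots<1<\dots<E_3<E_1.$$

As $L\to\infty$, each $E_r$ converges exponentially to the three-atom level $1-(-1/2)^r$.

For singlets with even $L$, $T$ is $T^0$ minus the projector onto $y^L$. Every eigenvector of $T^0$ overlaps $y^L$, so the two spectra strictly interlace and $T$ again has simple eigenvalues.

*Thus, at every $L$ and for $S=0$ or $1$, there are exactly $|J|-1$ interacting TI levels, all distinct* (none if $J$ is empty). Table I lists the first secular polynomials.

**TABLE I.** Secular polynomials of the interacting TI levels for $N=4$, in the variable $w=8(1-E)$.

| $L$ | $S=0$ | $S=1$ |
|---|---|---|
| 2 | $w+12$ | none |
| 3 | none | $w+6$ |
| 4 | $w^2+11w+12$ | $w+2$ |
| 5 | $w+4$ | $2w^2+3w-30$ |
| 6 | $4w^3+39w^2+11w-252$ | $2w^2+7w-2$ |
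| 7 | $(w+4)(2w-3)$ | $16w^3+46w^2-135w-210$ |

### C. The exact gap and an infinite closed-form family

*The smallest nonzero four-atom energy over all $L$ and $S$ is*

$$E_{\rm gap}=\frac{35-\sqrt{249}}{32}\approx0.6006. \tag{11}$$

For $L\ge8$, Eq. (10) and interlacing bound every eigenvalue $\lambda\neq1$ from above by $(1/16+3\rho^8)^{1/2}<0.39$. In Table I, the only root with $w\ge3$ is $(\sqrt{249}-3)/4$, at $L=5$ and $S=1$. It gives $\lambda>0.39$, which proves Eq. (11).

*For every odd $L\ge5$, the singlet*

$$\psi=(\zeta_1^{L-1}-\zeta_2^{L-1})(\zeta_3-\zeta_4)+(\zeta_1-\zeta_2)(\zeta_3^{L-1}-\zeta_4^{L-1}) \tag{12}$$

*is an exact eigenstate with $E=3/2$.*

Here every $j\in J$ is at least 2, so $\sum_kT_{jk}(L-k)=j/2$. Hence $3j-2L$ is a right eigenvector with $\lambda=-1/2$. The matrix $2^j\binom LjT_{jk}$ is symmetric, so the left eigenvector is

$$c_j=(3j-2L)\,2^j\binom Lj .$$

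Up to a factor and the irrelevant term $y^L$, this is the part of $(x-y)(2x+y)^{L-1}$ even in $x$. In $F_{kl}$ one has $2x+y=4\zeta_k$ and $x-y=-\zeta_k-3\zeta_l$. Substitution in Eq. (6) gives Eq. (12), a spinful counterpart of the bosonic family in Ref. [5].

## VI. CONTRAST BETWEEN $N\le3$ AND LARGER SYSTEMS

### A. Irrational levels for every $N\ge4$

For $N=2$ the energies are 0 and 1, and for $N=3$ they are rational by Eq. (5). These spectra have integer-polynomial eigenbases.

For $N\ge4$, let atom $N$ carry the only down spin, and take $L=L_{\min}+2$. Let $\Delta$ be the Vandermonde product of the other coordinates. Let $h_2$ and $e_1,e_2$ be their complete and elementary symmetric polynomials.

A basis of Slater determinants is $\Delta\times(h_2,\ e_2,\ e_1z_N,\ z_N^2)$. Use Eq. (2) and the binomial tail identity

$$\sum_{a\ge n}V(a,b)=2^{1-n-b}\sum_{i\le b}\binom{n+b}{i}.$$

With rows labeling initial states, one obtains

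$$2^{N+1}(H-2)=\begin{pmatrix}-14&0&2N&N(N-1)\\0&-20&8(N-2)&-2(N-1)(N-2)\\2&8&-6N&N(N-1)\\2&-4&2N&-N^2-3N-4\end{pmatrix}.$$

The TI states are spanned by $\Delta h_2(\xi)$ and $\Delta e_2(\xi)$, where $\xi_i=z_i-z_N$. Their coordinates are $(1,0,-N,\binom N2)$ and $(0,1,2-N,\binom{N-1}2)$. On this subspace the matrix becomes

$$\begin{pmatrix}N^2-3N-14&-2N(N+3)\\(N-2)(N-3)&-2N^2-2N-8\end{pmatrix}.$$

Setting $W=(N+2)(N+3)/2$, we find two exact eigenstates for every $N\ge4$:

$$E_\pm=2+2^{-N-1}\theta_\pm,\qquad \theta_\pm=-W-8\pm\sqrt{W^2-48N}, \tag{13}$$

$$\psi_\pm=\Delta\Big[h_2(\xi)+\frac{\theta_\pm-N^2+3N+14}{(N-2)(N-3)}\,e_2(\xi)\Big]. \tag{14}$$

At $N=4$, $E_-$ agrees with Eq. (11).

These energies are always irrational. Otherwise $W^2-48N=(W-c)^2$ for an integer $1\le c\le W$, so that

$$48N=c\,(N^2+5N+6-c).$$

For $c\ge6$ the right side is at least $6N(N+5)>48N$. For $c\le5$, $N$ must divide $c(6-c)$. This leaves

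$$(c,N)=(1,5),\ (5,5),\ (2,4),\ (4,4),\ (2,8),\ (4,8),\ (3,9),$$

and none of these satisfies the equation.

*The full spectrum therefore has integer-polynomial eigenfunctions if and only if $N\le3$.*

### B. Failure of radicals for $N=4$

For $L\le9$ one has $|J|-1\le4$, so all levels are expressible by radicals. At $L=10$ and $S=0$, the five interacting TI levels are the roots of

$$q(w)=4096w^5+42944w^4+48268w^3-282635w^2-157715w+202092. \tag{15}$$

Appendix A shows that the Galois group of $q$ is $S_5$. *None of these five energies is expressible by radicals.* Center-of-mass excitation carries them into every sector with $L\ge10$.

The algebraic degrees are also unbounded. *For even $L\ge4$, the TI triplet closest to $E=1$ has degree over $\mathbb Q$*

$$d>\log_2\frac{L-1}{5}. \tag{16}$$

To prove this, define the Euler numbers by $1/\cosh x=\sum_k\mathsf E_kx^k/k!$. The identity $\sum_{k\ \rm even}\binom nk\mathsf E_k=\delta_{n0}$, for even $n$, inverts Eq. (9):

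$$(T^{-1})_{kj}=2^{j-1}\binom{L-k}{j}\mathsf E_{L-k-j}.$$

The matrix $T^{-1}$ is diagonally similar to a symmetric one, so its spectral radius is at least $|(T^{-1})_{11}|$. For even $k$, the standard formula

$$|\mathsf E_k|=2\,k!\,(2/\pi)^{k+1}\big(1-3^{-k-1}+5^{-k-1}-\cdots\big)$$

gives $|\mathsf E_k|>k!\,(2/\pi)^{k+1}$. The eigenvalue $\lambda$ of smallest modulus thus obeys

$$|\lambda|^{-1}\ge(L-1)|\mathsf E_{L-2}|>(L-1)!\,(2/\pi)^{L-1}>\Big(\frac{L-1}5\Big)^{L-1}.$$

On the other hand, $2^{L-1}\lambda$ is a nonzero algebraic integer, because $2^{L-1}T$ has integer entries. The conjugates of $\lambda$ are eigenvalues of a stochastic matrix and have modulus at most one. Taking the norm gives $1\le2^{(L-1)d}|\lambda|$, and Eq. (16) follows.

### C. Failure of radicals for all sufficiently large $N$

Fix integers $u\ge1$ and $v\ge0$, and consider

$$N_\uparrow=n=2+ut,\qquad N_\downarrow=s=2+vt. \tag{17}$$

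*For all sufficiently large integers $t$, the sector $L=L_{\min}+8$ contains an energy not expressible by radicals. Moreover, for any $d$ and all sufficiently large $t$, the spectrum contains an energy of degree at least $d$.*

The choice $(u,v)=(1,0)$ covers every large $N$, and $(1,1)$ covers balanced mixtures. The proof continues the Hamiltonian in $t$ back to the four-atom point $t=0$.

(I) *Dependence on particle number.* Fix $m=L-L_{\min}$. Label the monomial Slater determinants by pairs of partitions $(\mu,\kappa)$ with $|\mu|+|\kappa|=m$. The occupied orbitals are $n+\mu_i-i$ and $s+\kappa_i-i$.

For large $t$ the set of labels is fixed. It contains all pairs, except that $\kappa$ has at most two parts when $v=0$. We let $i$ run over all positive integers, so that in a physical state every negative orbital is formally filled.

By Eq. (2), an off-diagonal element moves one atom of each spin, $(a,b)\to(a',b')$, and equals $\pm V(a',b')$. The sign and the offsets $a'-n$ and $b'-s$ depend only on the labels.

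For a diagonal element, let $\delta_a$ and $\eta_b$ be the changes in occupation from the $m=0$ state, whose energy is $E_c$. The element equals

$$E_c+\sum_a\delta_aU_s(a)+\sum_b\eta_bU_n(b)+\sum_{a,b}\delta_a\eta_bV(a,b),$$

where $U_s(a)=\sum_{0\le b<s}V(a,b)$. Pascal's rule gives $U_s(a)-U_s(a+1)=V(a+1,s-1)$. Since $\sum_a\delta_a=\sum_b\eta_b=0$, the two single sums telescope.

Every entry of $M(t)=(H-E_c)/V(n,s)$ is therefore a fixed integer combination of the ratios

$$\frac{V(n+\alpha,s+\beta)}{V(n,s)}=\frac{\Gamma(n+s+\alpha+\beta+1)\,\Gamma(n+1)\,\Gamma(s+1)}{2^{\alpha+\beta}\,\Gamma(n+s+1)\,\Gamma(n+\alpha+1)\,\Gamma(s+\beta+1)}, \tag{18}$$

with fixed integers $\alpha,\beta$. These are rational functions of $t$ with rational coefficients.

(II) *The point $t=0$.* The numerator of Eq. (18) has a simple pole only if $4+\alpha+\beta<0$. In that case $2+\alpha$ or $2+\beta$ is negative, and a reciprocal gamma function cancels the pole. Hence $M(t)$ is regular at $t=0$.

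At $t=0$, a label is unphysical exactly when it leaves a negative orbital empty. Consider a transition from an unphysical label to a physical one. The vacated orbitals are empty in the final state, so $a,b\ge0$ and $a'+b'\ge0$. One of $a',b'$ must fill a negative orbital, so Eq. (18) vanishes.

Thus $M(0)$ is block triangular. Its physical block is the four-atom Hamiltonian at $L=2+m$, up to a rational shift and scale.

(III) *Return to large $t$.* The polynomial $p(X,t)=\det[X-M(t)]$ has the four-atom secular polynomial, in the variable $X$, as a factor at $t=0$. At large integers $t$ it has only real roots, because $H$ is Hermitian.

Appendix B shows that these properties transfer unsolvability to all large $t$, and that they transfer degrees with the loss of at most a factor of 4. Taking $m=8$ and using Eq. (15) proves the first statement. Taking $m$ large and even and using Eq. (16) proves the second.

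## VII. CONCLUSIONS

The ro-vibrational description of Refs. [6,7] holds for any number of spinful LLL fermions. For four atoms, Eqs. (6) and (9) give every interacting state at every angular momentum, together with the ordering (10), the gap (11), and the family (12).

The integer-polynomial character of the two- and three-atom spectra does not extend to any $N\ge4$, although it persists for 0IE states and for special families. Radicals cease to suffice at $N=4$, $L=10$, and they fail for all sufficiently large $N$. The last argument gives no explicit threshold, so it leaves solvability by radicals undecided for finitely many $N\ge5$.

## APPENDIX A: THE SINGLET QUINTIC FOR $N=4$ AND $L=10$

Multiplying the rows of Eq. (9) by $1,2,8,32,128,512$ gives

$$\begin{pmatrix}-1&0&0&0&0&2\\0&0&0&0&1&1\\0&0&0&1&6&1\\0&0&1&15&15&1\\0&1&28&70&28&1\\1&45&210&210&45&1\end{pmatrix}.$$

The upper-left $3\times3$ block of $\lambda-T$ is diagonal. Eliminating it, with $w=8\lambda$, gives $2^{30}\det(\lambda-T)=(w+8)\det Y/w$, where

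$$Y=\begin{pmatrix}4w^2-15w-1&-15w-6&-w-1\\-70w-28&16w^2-28w-172&-w-32\\-210(w+1)&-45(w+32)&64w^2-w-390-\frac{16w}{w+8}\end{pmatrix}.$$

Expansion yields $2^{30}\det(\lambda-T)=(w-8)\,q(w)$.

Modulo 3,

$$q\equiv w(w-1)(w+1)(w^2+2w+2),$$

and the quadratic factor is irreducible.

Modulo 13, $q\equiv w^5+5w^4-w^3-2w^2+w+7$. In $\mathbb F_{13}[w]/(q)$ one finds

$$w^{13}=6w^3+6w^2+w+1,\qquad w^{169}-w=10\,(w^4+w^3+5w+7).$$

Euclid's algorithm applied to $q$ and this quartic has the successive monic remainders $w^3+4w^2+12$, $w^2+7w+9$, $w$, and $1$. Hence $q$ has no factor of degree one or two modulo 13, and it is irreducible there.

By Dedekind's theorem, the Galois group contains a transposition and a five-cycle. It is therefore $S_5$, which is not solvable.

## APPENDIX B: SPECIALIZATION OF A REAL-ROOTED POLYNOMIAL

*Let $p(X,t)$ be monic in $X$, with coefficients in $\mathbb Q(t)$ that are regular at $t=0$. Suppose all its roots are real at every large integer $t$. Then, for all sufficiently large integers $t$:*

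*(i) if $p(X,0)$ is not solvable by radicals, neither is $p(X,t)$;*

*(ii) if $p(X,0)$ has an irreducible factor of degree $d$, then $p(X,t)$ has one of degree at least $d/4$.*

We use Siegel's theorem [15]: if a nonconstant rational function on a geometrically irreducible curve over $\mathbb Q$ takes integer values at infinitely many rational points, it has at most two poles. Its use in specialization problems is classical; see Ref. [16].

Let $\Omega$ be the splitting field of $p$ over $\mathbb Q(t)$, with Galois group $G$. The Galois group of $p(X,0)$ is a quotient of a decomposition subgroup of $G$. In case (i), $G$ is therefore not solvable. In case (ii), the monic irreducible factors of $p$ are regular at $t=0$ by Gauss's lemma. One of them has degree at least $d$, so $G$ has an orbit of at least $d$ roots.

Near $t=\infty$, each root is a convergent Puiseux series $\sum_k b_kt^{-k/e}$. Reality at all large integers forces every $b_k$ to be real. The conjugate series, with coefficients $b_k\exp(2\pi ik/e)$, is also a root and so also has real coefficients. Thus $b_k\ne0$ requires $e\mid2k$. All roots lie in $\mathbb C((t^{-1/2}))$, and every ramification index over infinity is at most two.

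For all but finitely many integers $t$, the Galois group of $p(X,t)$ is a decomposition subgroup $G_t\subset G$, with the same action on the roots. The fixed field of $G_t$ has a rational place above that value of $t$.

Suppose one subgroup $G'$ occurs as $G_t$ for infinitely many integers. Its fixed field then defines a geometrically irreducible curve on which the function $t$ is an integer at infinitely many rational points. By Siegel's theorem, $t$ has at most two poles on this curve, and each has order at most two. Its degree, which equals $[G:G']$, is at most four. Since $G$ has finitely many subgroups,

$$[G:G_t]\le4\quad\text{for all sufficiently large integers } t.$$

The action of $G$ on the cosets of $G_t$ has kernel inside $G_t$ and image inside the solvable group $S_4$. If $G_t$ were solvable, $G$ would be solvable, which proves (i). Within a $G$-orbit, each $G_t$-orbit contains at least a quarter of the roots, which proves (ii).

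## REFERENCES

[1] J. Léonard *et al.*, Nature **619**, 495 (2023).

[2] P. Lunt *et al.*, Phys. Rev. Lett. **133**, 253401 (2024).

[3] A. H. MacDonald, H. A. Fertig, and L. Brey, Phys. Rev. Lett. **76**, 2153 (1996).

[4] C. Yannouleas and U. Landman, arXiv:2107.14098.

[5] S. Mashkevich, S. Matveenko, and S. Ouvry, *Exact results for the spectra of bosons and fermions with contact interaction*, arXiv:cond-mat/0609668.

[6] C. Yannouleas and U. Landman, arXiv:1001.1090.

[7] C. Yannouleas and U. Landman, *Wave-function microscopy*, arXiv:2506.08145.

[8] C. Yannouleas, arXiv:2609.36356.

[9] O. R. Bellwood and W. J. Munro, arXiv:2605.05589.

[10] A. M. Garsia and C. Procesi, Adv. Math. **94**, 82 (1992).

[11] H. Ochiai, M. Sasada, T. Shirai, and T. Tsuboi, arXiv:1403.6797.

[12] J. R. Britnell and M. Wildon, arXiv:2102.08469.

[13] I. Gessel and G. Viennot, Adv. Math. **58**, 300 (1985).

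[14] F. R. Gantmacher and M. G. Krein, *Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems* (AMS Chelsea, 2002), Chap. II.

[15] J.-P. Serre, *Lectures on the Mordell–Weil Theorem* (Vieweg, 1989), Chaps. 7 and 9.

[16] P. Müller, *Finiteness results for Hilbert's irreducibility theorem*, arXiv:math/0109071.
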